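\documentclass{amsart}

\usepackage{enumerate, amsmath, amssymb, amsthm, xcolor, hyperref, a4wide}

\title{Hamiltonicity of flip graphs of planar point sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\F}{\mathcal{F}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\cart}{\mathbin{\square}}
\definecolor{darkblue}{rgb}{0,0,0.7}
\newcommand{\defn}[1]{\emph{\color{darkblue} #1}}

\begin{document}

\begin{abstract}
The flip graph of a planar point set has the triangulations of the set as vertices, two of them being adjacent when they differ by one edge. It is known to be Hamiltonian for points in convex position. We prove that it is Hamiltonian for every sufficiently large point set in general position, and that any two triangulations are then the ends of a Hamiltonian path. Neither of the two hypotheses can be dropped.

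\medskip
\noindent
{\sc keywords.}
Triangulation, flip graph, Hamiltonian cycle, Gray code, empty pentagon.
\end{abstract}

\maketitle


\section{Introduction}
\label{sec:intro}

\defn{Triangulations} of a finite set~$P$ of points in the plane are basic objects of discrete and computational geometry~\cite{DRS}. One passes from a triangulation to another by \defn{flips}, which exchange the two diagonals of a convex quadrilateral. The resulting \defn{flip graph}~$\F(P)$ has been studied for over fifty years, see the survey~\cite{BoseHurtado}. Assume that~$P$ consists of $n$ points in general position. C.~Lawson~\cite{Lawson} proved that~$\F(P)$ is connected. F.~Hurtado, M.~Noy and J.~Urrutia~\cite{HNU} showed that its diameter can be quadratic and that its degrees are at least~$n/2-2$. U.~Wagner and E.~Welzl~\cite{WagnerWelzl} strengthened the latter result by proving that~$\F(P)$ is $\lceil n/2-2 \rceil$-connected.

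This paper deals with the Hamiltonicity of~$\F(P)$, that is, with the existence of a \defn{Gray code}~\cite{Mutze} listing all triangulations of~$P$ one flip at a time. For points in convex position, $\F(P)$ is the graph of the associahedron, in which J.~Lucas~\cite{Lucas} and then F.~Hurtado and M.~Noy~\cite{HurtadoNoy} found Hamiltonian cycles. Their theorem has been extended to graph associahedra by T.~Manneville and V.~Pilaud~\cite{MannevillePilaud}, and recently to $2$-associahedra by S.~Backman, H.~Hoang and D.~Poliakova~\cite{BHP}. See also~\cite{CMM} for algorithms and~\cite{BDKLMS} for flip graphs of matchings. On arbitrary point sets, Gray codes are known for plane graphs, connected plane graphs and plane spanning trees~\cite{AAHV}. For triangulations, reverse search~\cite{AvisFukuda} explores a spanning tree of~$\F(P)$, but to our knowledge even the existence of a Hamiltonian path has remained open. The flip graph is in general neither regular nor the graph of a polytope, and it lacks the recursive structure on which the constructions above rely.

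Some hypotheses are needed, since small point sets and degenerate point sets can have a path as flip graph (Example~\ref{exm:paths}). We show that these are the only obstructions.

\begin{theorem}
\label{theo:main}
There is a constant~$n_0$ such that, for any set~$P$ of~$n \ge n_0$ points in general position in the plane, the flip graph~$\F(P)$ is Hamiltonian. Moreover, any two distinct triangulations of~$P$ are the ends of a Hamiltonian path of~$\F(P)$.
\end{theorem}

In fact, a linear number of flips can be imposed on the cycle, or a linear number of triangulations deleted, see Theorem~\ref{theo:strands}. The constant~$n_0$ given by our proof is huge, and we do not determine the finitely many exceptional order types.

One step of our proof resembles the method of~\cite{MannevillePilaud}. There, cycles in small subgraphs of a flip graph are forced through chosen flips and then glued along squares, called \defn{bridges}. We use this operation to check that certain subgraphs can be traversed in two ways, with or without one given triangulation. Such a subgraph cannot be bipartite, and~$\F(P)$ is bipartite when~$P$ has no empty convex pentagon~\cite{Eppstein}. The geometric core of the paper, in Section~\ref{sec:prisms}, is that \emph{every} triangulation is within a bounded number of flips of linearly many pentagons. It yields the following statement, in which an \defn{odd prism} is the Cartesian product of an odd cycle with a single edge.

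\begin{proposition}
\label{prop:intro}
There is a constant~$K$ such that, for~$n$ large enough, any triangulation~$T$ of a set~$P$ of~$n$ points in general position belongs to~$\lceil n/K \rceil$ odd prisms of~$\F(P)$ which have at most~$K$ vertices each and pairwise meet only in~$T$.
\end{proposition}

In Section~\ref{sec:hamiltonicity}, these prisms serve two purposes. They compensate for the irregularity of~$\F(P)$, and they collect the triangulations missed by an almost Hamiltonian cycle. The argument there follows the absorption method of V.~R\"odl, A.~Ruci\'nski and E.~Szemer\'edi~\cite{RRS}.


\section{Preliminaries}
\label{sec:preliminaries}

\subsection{Triangulations and flips}

Let~$P$ be a set of~$n$ points in the plane, no three on a line. A \defn{triangulation} of~$P$ is a maximal set of pairwise non-crossing segments between points of~$P$. Its bounded faces are its \defn{triangles}. Their number only depends on~$P$ and is less than~$2n$. The \defn{dual graph} of a triangulation joins two triangles when they share an edge. It is planar, connected, and of maximum degree at most~$3$.

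An edge is \defn{flippable} if it lies in two triangles whose union is convex, and flipping it replaces it by the other diagonal of this union. We write~$\F = \F(P)$ for the flip graph and~$V$ for its vertex set. From now on, the elements of~$V$ are called \defn{nodes} and the edges of~$\F$ are called \defn{flips}. All constants are independent of~$P$, and~$n$ is always assumed large enough with respect to them.

\begin{example}
\label{exm:paths}
Four points in convex position together with an interior point have three triangulations, and their flip graph is a path. If collinear points are allowed, take two points on a line and~$n-2$ points on a parallel line. A triangulation is then determined by the apex of the triangle containing the first two points, and the flip graph is a path on~$n-2$ nodes.
\end{example}

We use the following known facts.
\begin{enumerate}[(G1)]
\item The triangulations containing a given set of non-crossing segments induce a non-empty connected subgraph of~$\F$~\cite{Lawson, LeeLin, DGR}. In particular, $\F$ is connected.
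\item Every triangulation has at least~$n/2-2$ flippable edges~\cite{HNU}. Hence all degrees in~$\F$ lie between~$n/3$ and~$3n$.
\item Any ten points in general position contain five points in convex position whose convex hull contains none of the other five~\cite{Harborth}.
\end{enumerate}

A flip can only change the flippability of the four sides of its quadrilateral, so \emph{the degrees of two adjacent nodes differ by at most~$4$}. We also note that \emph{two distinct nodes~$T, T'$ have at most two common neighbors}. Indeed, if they have one then~$|T \ssm T'| \le 2$. If~$|T \ssm T'| = 2$, a common neighbor is obtained from~$T$ by flipping one of these two edges. If~$|T \ssm T'| = 1$, a common neighbor would have to contain the two crossing edges of~$T \ssm T'$ and~$T' \ssm T$, which is impossible.

\subsection{Patches}
\label{subsec:patches}

A \defn{patch} of a triangulation~$T$ is a set~$\Pi$ of triangles of~$T$ which is connected in the dual graph. An edge of~$T$ is \defn{interior} to~$\Pi$ if it lies in two triangles of~$\Pi$. Let~$\F(T,\Pi)$ be the subgraph of~$\F$ induced by the triangulations that contain all edges of~$T$ not interior to~$\Pi$, or equivalently all triangles of~$T$ not in~$\Pi$. This graph is connected by~(G1), and its number of nodes is bounded in terms of~$|\Pi|$.

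Disjoint patches can be retriangulated independently. Thus, for pairwise disjoint patches~$\Pi_1, \dots, \Pi_k$ of~$T$, the graphs~$\F(T,\Pi_i)$ pairwise share only the node~$T$, and~$\F$ contains their Cartesian product~$\F(T,\Pi_1) \cart \cdots \cart \F(T,\Pi_k)$.

Finally, let~$T'$ be a node of~$\F(T,\Pi)$, and let~$\Pi'$ be the set of triangles of~$T'$ covering the same region as~$\Pi$. This region has a connected interior, so~$\Pi'$ is a patch of~$T'$. Moreover, $|\Pi'| = |\Pi|$ and~$\F(T',\Pi') = \F(T,\Pi)$.

\subsection{Bridges and translates}
\label{subsec:bridges}

Borrowing the term from~\cite{MannevillePilaud}, we call \defn{bridge} a $4$-cycle~$u v v' u'$ of~$\F$. Two disjoint cycles containing~$uv$ and~$u'v'$ respectively are \defn{glued} into one by replacing these two flips with~$uu'$ and~$vv'$. If the first cycle degenerates to the single flip~$uv$, gluing means replacing~$u'v'$ with the path~$u'uvv'$.

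A \defn{short walk} is a walk~$W = (T_0, \dots, T_\ell)$ in~$\F$ with~$0 \le \ell \le 3$. Let~$e$ be a flippable edge of~$T_0$ whose two triangles belong to every~$T_i$, and let~$T_i^e$ be obtained by flipping~$e$ in~$T_i$. Then~$W^e = (T_0^e, \dots, T_\ell^e)$ is again a walk, joined to~$W$ by a chain of bridges. We call it a \defn{translate} of~$W$.

\begin{lemma}
\label{lem:translates}
Every short walk has at least~$n/3$ translates, and they are pairwise disjoint.
\end{lemma}

\begin{proof}
Each step of~$W$ destroys two triangles, so at most~$18$ edges of~$T_0$ lie in a triangle missing from some~$T_i$. By~(G2), at least~$n/2-20 \ge n/3$ choices remain for~$e$. For~$e \ne f$, the edge~$e$ belongs to all nodes of~$W^f$ and to no node of~$W^e$.
\end{proof}

A set~$X \subseteq V$ is \defn{$\beta$-sparse} if every node of~$\F$ has at most~$\beta n$ neighbors in~$X$. It is \defn{$\gamma$-rich} if every short walk has at least~$\gamma n$ translates contained in~$X$. In the latter case, every node has at least~$\gamma n$ neighbors in~$X$.

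\subsection{Tools}

Besides Hall's theorem, we need the following results on finite graphs.
\begin{enumerate}[(T1)]
\item For every~$\kappa > 0$ there is~$r$ such that any planar graph on~$N$ vertices has a set of at most~$\kappa N$ vertices whose deletion leaves components with at most~$r$ vertices~\cite{LiptonTarjan}.
\item A connected graph~$H$ has a spanning tree of maximum degree at most~$k \ge 3$ if, for every vertex set~$Y$, the graph~$H - Y$ has at most~$(k-2)|Y|+2$ components~\cite{Win}.
\item If the vertices of a graph of maximum degree at most~$\Delta \ge 1$ are partitioned into classes of size at least~$2\Delta$, then some independent set meets every class~\cite{Haxell}.
\item Let~$A$ and~$B$ be sets of vertices on opposite sides of a bipartite graph. If some matching covers~$A$ and some matching covers~$B$, then some matching covers~$A \cup B$ (Mendelsohn--Dulmage, see~\cite{LovaszPlummer}).
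\end{enumerate}

All our random choices rely on the next statement.

\begin{lemma}
\label{lem:sampling}
Fix constants~$C, \varepsilon > 0$ and give the nodes independent random labels. Attach to each node~$v$ at most~$n^C$ random variables. Assume that each is a sum of at most~$Cn$ independent terms in~$[0,C]$, and only depends on the labels of the nodes at distance at most~$C$ from~$v$. Then for~$n$ large enough, there is a labeling for which all these variables are within~$\varepsilon n$ of their expectations.
\end{lemma}

\begin{proof}
By Hoeffding's inequality, a given variable deviates by more than~$\varepsilon n$ with probability at most~$2\exp(-2\varepsilon^2 n/C^3)$. Since~$\F$ has maximum degree at most~$3n$, this event is mutually independent of all the other such events, except for a number of them polynomial in~$n$. The Lov\'asz local lemma applies~\cite{AlonSpencer}.
\end{proof}

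For instance, choose each node with probability~$p$. A translate is entirely chosen with probability at least~$p^4$, independently for the different translates of a short walk. By Lemmas~\ref{lem:translates} and~\ref{lem:sampling}, we can thus require the chosen set to be $(p^4/4)$-rich.


\section{Odd prisms}
\label{sec:prisms}

\subsection{Pentagons near a triangulation}

Call a patch~$\Pi$ of~$T$ \defn{odd} if~$\F(T,\Pi)$ contains a $5$-cycle. Empty convex pentagons are abundant by~(G3), but a given one may be crossed by many edges of~$T$. We avoid this by separating~$T$ first and looking for the pentagons afterwards.

\begin{lemma}
\label{lem:pentagons}
There is a constant~$r$ such that every triangulation~$T$ of~$P$ has at least~$n/(20r)$ pairwise disjoint odd patches with at most~$r$ triangles each.
\end{lemma}

\begin{proof}
By~(T1), for a suitable constant~$r$, there is a set~$D$ of at most~$n/200$ triangles of~$T$ whose deletion splits the dual graph into components with at most~$r$ triangles. These components are pairwise disjoint patches. The sides of the triangles of~$D$ form a set~$E$ of at most~$3n/200$ non-crossing segments, with at most~$3n/200$ endpoints.

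Rotate the plane so that the points of~$P$ have distinct abscissas, and consider the trapezoidal map of~$E$ in a large box~\cite[Chap.~6]{BCKO}. It has at most~$3|E|+1$ open convex cells, which are disjoint from the segments of~$E$. Every point of~$P$ which is not an endpoint of~$E$ lies in a cell. In each cell, sort these points by abscissa and cut them into blocks of ten consecutive points, leaving out at most nine. The total number of blocks is at least
\[
\frac{1}{10} \Big( \frac{197n}{200} - 9 \Big( \frac{9n}{200} + 1 \Big) \Big) \ge \frac{n}{20}.
\]
By~(G3), each block spans a convex pentagon~$Q$ containing no further point of the block. As~$Q$ lies in the cell and in the vertical strip of its block, it contains no further point of~$P$.

The pentagon~$Q$ avoids~$E$ and its vertices lie outside the triangles of~$D$, so it is disjoint from these triangles. The triangles of~$T$ meeting the interior of~$Q$ are connected in the dual graph, and hence belong to a single component~$\Pi$. Therefore, every edge of~$T$ meeting the interior of~$Q$ is interior to~$\Pi$. The other edges of~$T$ cross no side of~$Q$ and are not diagonals of~$Q$. It follows that some node of~$\F(T,\Pi)$ contains the five sides of~$Q$, and that the five ways to triangulate~$Q$ in this node form a $5$-cycle of~$\F(T,\Pi)$. So~$\Pi$ is odd.

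The vertices of~$Q$ are among the at most~$3r$ vertices of~$\Pi$, and distinct blocks are disjoint. Hence each component is obtained from at most~$r$ blocks.
\end{proof}

\subsection{From pentagons to prisms}

We now prove Proposition~\ref{prop:intro}, together with bounds on the overlaps between prisms.

\begin{proposition}
\label{prop:prisms}
There is a constant~$K \ge 1$ and, for each node~$v$, a family~$\Z(v)$ of~$m = \lceil n/K \rceil$ odd prisms of~$\F$ containing~$v$, such that:
\begin{enumerate}[(i)]
\item the prisms of~$\Z(v)$ have at most~$K$ nodes and pairwise share only~$v$;
\item for any node~$u$, there are at most~$Kn$ pairs~$(v,Z)$ such that~$Z \in \Z(v)$ contains~$u$;
\item for any flip, there are at most~$K$ pairs~$(v,Z)$ such that~$Z \in \Z(v)$ contains this flip.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a triangulation~$v$ and the odd patches given by Lemma~\ref{lem:pentagons}. By~(T1), for a suitable constant~$r'$, there is a set~$D'$ of at most~$n/(400r)$ triangles whose deletion splits the dual graph of~$v$ into components with at most~$r'$ triangles. There are at most~$3|D'|+1$ components. At most~$|D'|$ of our odd patches meet~$D'$, and each of the others lies in one component. At most~$6|D'|+2$ of them lie in a component containing fewer than three. At least~$n/(20r) - 7|D'| - 2 \ge n/(40r)$ odd patches remain. Hence at least~$n/(40rr')$ components contain three disjoint odd patches.

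Let~$\Pi$ be such a component, with odd patches~$\Pi_1, \Pi_2, \Pi_3$. The graphs~$\F(v,\Pi_i)$ are connected and contain $5$-cycles. In particular, $\F(v,\Pi_2)$ and~$\F(v,\Pi_3)$ contain flips~$f_2$ and~$f_3$ incident to~$v$. In~$\F(v,\Pi_1)$, take a shortest path~$v = u_0, \dots, u_k$ to a $5$-cycle~$u_k y_1 y_2 y_3 y_4$. In the product~$\F(v,\Pi_1) \cart f_2$, where primes denote the second copy of~$\F(v,\Pi_1)$, the sequence
\[
u_0, \dots, u_k, \; y_1, y_2, y_3, y_4, \; y_4', \; u_k', \dots, u_0'
\]
is a cycle of length~$2k+7$. Its product with~$f_3$ is an odd prism of~$\F(v,\Pi)$ containing~$v$. We let~$\Z(v)$ consist of one such prism for each of~$m$ of these components. This is possible, and~(i) holds, when~$K$ is large enough in terms of~$r$ and~$r'$.

Suppose now that a node~$u$ lies in~$\F(v,\Pi)$. By Section~\ref{subsec:patches}, the pair~$(v,\Pi)$ is determined by a patch~$\Pi'$ of~$u$ with at most~$r'$ triangles and by a node of~$\F(u,\Pi')$. The dual graph of~$u$ has maximum degree at most~$3$, so a given triangle lies in a bounded number of such patches. This leaves~$O(n)$ choices for~$(v,\Pi)$, which gives~(ii). If~$\F(v,\Pi)$ contains a given flip incident to~$u$, then~$\Pi'$ contains the two triangles destroyed by this flip. This leaves~$O(1)$ choices, which gives~(iii).
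\end{proof}

We fix~$K$, $m$ and the families~$\Z(v)$ for the rest of the paper. The next lemma applies the gluing of~\cite{MannevillePilaud} in two different ways, with a common forced flip.

\begin{lemma}
\label{lem:switch}
For any node~$v$ of an odd prism~$Z$, there are two paths in~$Z$ with the same ends, one through all nodes of~$Z$ and one through all nodes of~$Z$ except~$v$.
\end{lemma}

\begin{proof}
Write~$z_0 z_1 \dots z_{2k}$ and~$z_0' z_1' \dots z_{2k}'$ for the two odd cycles of~$Z$, with~$v = z_0$. Gluing them along the bridge~$z_{2k} z_0 z_0' z_{2k}'$ gives a cycle through all nodes of~$Z$. Alternatively, glue to the second cycle each of the flips~$z_{2i-1} z_{2i}$, for~$1 \le i \le k$, along the bridge~$z_{2i-1} z_{2i} z_{2i}' z_{2i-1}'$. This gives a cycle through all nodes except~$z_0$. Both cycles contain the flip~$z_0' z_1'$, and it suffices to delete it.
\end{proof}


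\section{Hamiltonicity}
\label{sec:hamiltonicity}

\subsection{Strategy}
\label{subsec:strategy}

A \defn{strand} is a non-empty sequence of distinct nodes, in which consecutive nodes need not be adjacent. Its first and last nodes are its \defn{ends}. A \defn{tour} of a family of pairwise disjoint strands is a cyclic sequence of distinct nodes in which each strand appears consecutively, in one of its two directions, and in which all other pairs of consecutive nodes are flips. We prove the following stronger form of Theorem~\ref{theo:main}.

\begin{theorem}
\label{theo:strands}
There are constants~$c > 0$ and~$n_0$ such that, for any set~$P$ of~$n \ge n_0$ points in general position, any family of pairwise disjoint strands with at most~$cn$ nodes in total has a tour through all nodes of~$\F(P)$.
\end{theorem}

The single strand~$(s,t)$ gives a Hamiltonian path from~$s$ to~$t$, and a Hamiltonian cycle when~$s$ and~$t$ are adjacent. This is Theorem~\ref{theo:main}. Strands which are paths impose flips on the cycle. A strand~$(s, x_1, \dots, x_k, t)$ gives a Hamiltonian path from~$s$ to~$t$ in~$\F - \{x_1, \dots, x_k\}$.

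The proof goes as follows. We set aside a small rich set of nodes, the \emph{reservoir}, and give each of its nodes a private odd prism. We string these prisms, without their reservoir nodes, into one strand. We then cover all other nodes outside the reservoir by paths with sparse ends, and link everything through the reservoir. Finally, each unused node of the reservoir is picked up by its prism, using Lemma~\ref{lem:switch}. The linking step is carried out in Section~\ref{subsec:linking} and the covering step in Section~\ref{subsec:covering}.

Several ingredients are adapted from other settings. Reservoirs come from~\cite{RRS}, and absorbers built on odd cycles appear in~\cite{KuhnOsthus, Montgomery}. Absorption is combined with an auxiliary tree in the hypercube in~\cite{CEGKO}. Paths are obtained from matchings between random layers in~\cite{FerberFoxJain}, and the parity correction along a spanning tree goes back to~\cite{Christofides}.

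\subsection{Linking strands}
\label{subsec:linking}

We cannot rely on global expansion in~$\F$, so the ends of the strands have to be linked locally. The links are guided by a sparse tree which passes next to every node. What matters is that its maximum degree does not depend on its density.

\begin{lemma}
\label{lem:hubs}
Fix~$0 < \eta < 1$. For~$n$ large enough, there is a set~$S \subseteq V$ such that every node of~$\F$ has between~$\eta n/4$ and~$4 \eta n$ neighbors in~$S$, and the induced subgraph~$\F[S]$ has a spanning tree of maximum degree at most~$22$.
\end{lemma}

\begin{proof}
Choose each node with probability~$\eta$. By~(G2) and Lemma~\ref{lem:sampling}, we obtain a set~$S$ which satisfies the bounds on neighbors and is $\gamma$-rich for~$\gamma = \eta^4/4$. We claim that any partition of~$S$ into two non-empty sets~$A, B$ is crossed by at least~$\eta n/5$ flips. Then~$\F[S]$ is connected. Moreover, for any non-empty~$Y \subseteq S$, each component of~$\F[S] - Y$ sends at least~$\eta n/5$ flips to~$Y$, so there are at most~$20|Y|$ components. The lemma then follows from~(T2).

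Assume that fewer than~$\eta n/5$ flips cross between~$A$ and~$B$. Call a node of~$S$ \emph{heavy} if it is incident to more than~$\gamma n/4$ crossing flips, and \emph{light} otherwise. The number of heavy nodes is at most the constant~$h = 2\eta/\gamma$. Both~$A$ and~$B$ contain a light node. Indeed, if all nodes of~$A$ were heavy, any one of them would have at least~$\eta n/4 - h > \eta n/5$ neighbors in~$B$.

Next, the light nodes induce a connected subgraph. To see it, join two light nodes by a path~$u_0, \dots, u_k$ of~$\F$. Set~$s_0 = u_0$ and~$s_k = u_k$, and pick a light neighbor~$s_i \in S$ of each other~$u_i$. There is a short walk from~$s_i$ to~$s_{i+1}$. It has at least~$\gamma n > h$ disjoint translates in~$S$, so one of them has only light nodes. This translate connects a neighbor of~$s_i$ to a neighbor of~$s_{i+1}$.

Consequently, there is a flip~$ab$ with light ends~$a \in A$ and~$b \in B$. It has at least~$\gamma n$ translates in~$S$. As~$a$ and~$b$ are light, at least~$\gamma n/2$ of them satisfy~$a^e \in A$ and~$b^e \in B$, and at least~$\gamma n/2 - h$ of those have light ends. Repeat the argument with each of the latter flips. Each such~$a^e$ then has at least~$\gamma n/2 - 1$ neighbors other than~$a$ which are incident to a crossing flip. A node other than~$a$ is adjacent to at most two nodes~$a^e$, since those are common neighbors with~$a$. So at least~$(\gamma n/2 - h)(\gamma n/2 - 1)/2$ nodes are incident to crossing flips. For large~$n$, this exceeds~$2\eta n/5$, a contradiction.
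\end{proof}

\begin{proposition}
\label{prop:linking}
For every~$0 < \gamma \le 1$ there is~$\beta(\gamma) > 0$ such that the following holds for~$n$ large enough. Let~$X \subseteq V$ be $\gamma$-rich, and consider a family of pairwise disjoint strands in~$V \ssm X$ whose set of ends is $\beta(\gamma)$-sparse. Then this family has a tour which meets~$X$ and whose nodes outside the strands all lie in~$X$.
\end{proposition}

\begin{proof}
Set~$q = \gamma/100$, $\eta = \gamma q/200$ and~$\beta = \beta(\gamma) = \eta/8$. Take a set~$S$ and a spanning tree of~$\F[S]$ as in Lemma~\ref{lem:hubs}. We call the nodes of~$S$ \emph{hubs}. They only serve as a guide, and may lie on the strands. Choosing each node of~$X$ with probability~$q$, Lemma~\ref{lem:sampling} also provides a $4q$-sparse set~$R \subseteq X$ in which every node of~$\F$ has at least~$\gamma q n/2$ neighbors.

\medskip
\noindent{\bf Ordering the strands.}
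Regard each strand as having two ends, even if it is a single node. Each end is adjacent to at least~$\eta n/4$ hubs, and each hub to at most~$2\beta n = \eta n/4$ ends. By Hall's theorem, we can assign to the ends pairwise distinct adjacent hubs.

Form a multigraph on~$S$ by adding to the tree, for each strand, a link between the hubs of its two ends. It has an even number of vertices of odd degree. Pair them up, and double the flips of the tree which lie on an odd number of the tree paths between paired vertices. All degrees are now even, and thus at most~$44$. Fix an Euler circuit of this multigraph. It visits each hub at most~$22$ times.

Each visit of a hub is adjacent to at least~$\gamma q n/2$ nodes of~$R$, and each node of~$R$ to at most~$88 \eta n \le \gamma q n/2$ visits. By Hall's theorem again, we can assign to the visits pairwise distinct adjacent nodes of~$R$, their \emph{representatives}.

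Consider a step of the circuit from a visit of~$s$ with representative~$\rho$ to a visit of~$s'$ with representative~$\rho'$. If this step follows a flip of the tree, record the short walk~$(\rho, s, s', \rho')$. If it follows a strand from its end~$x$ to its end~$x'$, record the two short walks~$(\rho, s, x)$ and~$(x', s', \rho')$. The strands and the recorded walks concatenate into a closed sequence. It remains to remove its repetitions.

\medskip
\noindent{\bf Separating the walks.}
A \emph{candidate} for a recorded walk is a translate contained in~$X \ssm R$. Since~$R$ is $4q$-sparse, at most~$16qn$ translates of a short walk meet~$R$. So each recorded walk has at least~$\gamma n - 16qn = 84qn$ candidates.

A node~$z$ lies in at most one candidate of each recorded walk, and only if this walk contains a neighbor of~$z$. A node occurs in recorded walks at most twice as a representative, at most~$44$ times as a hub, and at most twice as an end. Hence the number of candidates containing~$z$ is at most
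\[
2 \cdot 4qn + 44 \cdot 4\eta n + 2\beta n \le 10qn,
\]
and each candidate meets at most~$40qn$ others. By~(T3), we can select pairwise disjoint candidates, one for each recorded walk.

Let~$W$ be a recorded walk from~$x$ to~$y$, with selected candidate~$W^e$. Note that~$x \ne y$. Replace~$W$ with the path which flips from~$x$ to~$x^e$, follows a path inside~$W^e$ to~$y^e$, and flips to~$y$. The inner nodes of these paths are pairwise distinct and lie in~$X \ssm R$. The representatives are pairwise distinct and lie in~$R$, while the strands avoid~$X$. We have thus obtained the desired tour.
\end{proof}

\subsection{Covering by paths}
\label{subsec:covering}

Set~$\alpha = 1/(12K^2)$. We say that~$Y \subseteq V$ is \defn{negligible} if it is $\alpha$-sparse and, for every node~$v$, at least half of the prisms of~$\Z(v)$ avoid~$Y \ssm \{v\}$. A subset of a negligible set is negligible. After the deletion of such a set, the odd prisms allow us to make~$\F$ exactly regular in a weighted sense.

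\begin{lemma}
\label{lem:weights}
If~$V \ssm U$ is negligible, then the flips of~$\F[U]$ admit weights~$w$ in~$[0, 4/n]$ whose sum at each node of~$U$ is exactly~$1$.
\end{lemma}

\begin{proof}
Start with the weights~$w(uv) = 1/\max(\deg u, \deg v)$, where degrees are taken in~$\F$. They lie between~$1/(3n)$ and~$3/n$. Their sum at~$v \in U$ is at most~$1$ and at least
\[
\frac{\deg v - \alpha n}{\deg v + 4} \ge 1 - 4\alpha.
\]
Write this sum as~$1 - d(v)$, and let~$k(v) \ge n/(2K)$ be the number of prisms of~$\Z(v)$ contained in~$U$. In each of these prisms, go around an odd cycle through~$v$, starting from~$v$, and alternately add and subtract~$d(v)/(2k(v))$ to the weights. The two flips at~$v$ increase, and the changes cancel at all other nodes. In total, the sum at~$v$ increases by~$d(v)$ and no other sum changes.

After doing this for all~$v \in U$, all sums equal~$1$. Each change is at most~$4\alpha K/n$ in absolute value, and each flip is changed at most~$K$ times by Proposition~\ref{prop:prisms}\,(iii). Its weight thus moves by at most~$4\alpha K^2/n = 1/(3n)$.
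\end{proof}

\begin{proposition}
\label{prop:covering}
Fix~$\beta > 0$. For~$n$ large enough, any set~$U \subseteq V$ with negligible complement can be partitioned into paths of~$\F$ whose set of ends is $\beta$-sparse.
\end{proposition}

\begin{proof}
Take the weights of Lemma~\ref{lem:weights}, and write~$w(v,A)$ for the total weight of the flips between a node~$v$ and a set~$A$. Fix an integer~$L \ge \max(2, 10/\beta)$. Place each node of~$U$ uniformly at random in one of~$L$ layers~$U_1, \dots, U_L$, and independently mark it with probability~$1/L$. Let~$U_i^\circ$ be the set of unmarked nodes of~$U_i$. For~$v \in U$, the expectations of~$w(v,U_i)$ and~$w(v,U_i^\circ)$ are~$1/L$ and~$1/L - 1/L^2$. Let~$\theta$ be the average of these two numbers. Applying Lemma~\ref{lem:sampling}, with the weights multiplied by~$n$, we can ensure that
\[
w(v,U_i^\circ) \le \theta \le w(v,U_i) \qquad \text{for all } v \in U \text{ and } 1 \le i \le L.
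\]
At the same time, we can ensure that the set~$E$ formed by~$U_1$, $U_L$ and the marked nodes is $\beta$-sparse, since each node has on average at most~$9n/L$ neighbors in~$E$.

Let~$|i-j| = 1$, let~$A \subseteq U_i^\circ$, and let~$N$ be the set of neighbors of~$A$ in~$U_j$. Then
\[
\theta |A| \le \sum_{a \in A} w(a,U_j) = \sum_{b \in N} w(b,A) \le \theta |N|.
\]
By Hall's theorem, $U_i^\circ$ can be matched into~$U_j$. By~(T4), there is thus for each~$i < L$ a matching between~$U_i$ and~$U_{i+1}$ which covers~$U_i^\circ \cup U_{i+1}^\circ$. In the union of these matchings, each node has at most one neighbor in the next layer and at most one in the previous layer. This union therefore partitions~$U$ into paths, possibly reduced to single nodes, and all their ends lie in~$E$.
\end{proof}

\subsection{Assembling the tour}
\label{subsec:proof}

\begin{proof}[Proof of Theorem~\ref{theo:strands}]
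With the function~$\beta(\cdot)$ of Proposition~\ref{prop:linking}, define successively
\begin{gather*}
p_1 = \alpha/12, \qquad \beta_1 = \beta(p_1^4/4), \qquad p_2 = \min(p_1, \beta_1/5), \\
p_3 = p_2^K/(8K^3), \qquad \beta_3 = \beta(p_3^4/4), \qquad c = p_2.
\end{gather*}
Let~$D$ be the set of nodes of the given strands, so that~$|D| \le cn$. Independently, place each node of~$V \ssm D$ in at most one of three sets~$X_1, X_2, X_3$, choosing~$X_i$ with probability~$p_i$. We claim that there is an outcome with the following properties:
\begin{enumerate}[(a)]
\item $X_1 \cup X_2 \cup X_3 \cup D$ is negligible;
\item $X_1$ is $(p_1^4/4)$-rich and~$X_3$ is $(p_3^4/4)$-rich;
\item $X_2 \cup D$ is $\beta_1$-sparse;
\item for every node~$v$, at least~$p_2^K n/(2K)$ prisms of~$\Z(v)$ are contained in~$X_2 \cup \{v\}$;
\item every node~$u$ lies in a prism of~$\Z(v)$ for at most~$2Kp_3 n$ nodes~$v \in X_3 \ssm \{u\}$.
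\end{enumerate}
Indeed, the translates of a short walk are disjoint, and so are the prisms of~$\Z(v)$ apart from~$v$. Hence each quantity involved is a sum of independent indicators, and~$D$ interferes with at most~$cn$ of them. Their expectations are as follows.
\begin{itemize}
\item For~(a), a node has on average at most~$(9p_1 + c)n \le 10\alpha n/12$ neighbors in the union, and at least~$(1 - 3Kp_1)(m - cn) \ge 2m/3$ prisms which avoid the union outside this node.
\item For~(b), a short walk has on average at least~$p_i^4 (1/3 - c) n \ge 3 p_i^4 n/10$ translates in~$X_i$.
\item For~(c), a node has on average at most~$(3p_2 + c)n \le 4\beta_1 n/5$ neighbors in~$X_2 \cup D$.
\item For~(d), the expectation is at least~$p_2^K (m - cn) \ge 3 p_2^K n/(4K)$.
\item For~(e), it is at most~$K p_3 n$ by Proposition~\ref{prop:prisms}\,(ii).
\end{itemize}
Each bound leaves a margin linear in~$n$, so the claim follows from Lemma~\ref{lem:sampling}. The set~$X_3$ is our reservoir.

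\medskip
\noindent{\bf Private prisms.}
For each~$v \in X_3$, consider the prisms of~$\Z(v)$ contained in~$X_2 \cup \{v\}$. Two such prisms attached to different nodes of~$X_3$ can only meet in~$X_2$. By~(e), each of them meets at most~$2K^2 p_3 n$ prisms attached to other nodes. By~(d), each~$v \in X_3$ has at least~$p_2^K n/(2K) = 4K^2 p_3 n$ of them. By~(T3), we can select pairwise disjoint prisms~$Z_v \in \Z(v)$ for~$v \in X_3$, with~$Z_v \subseteq X_2 \cup \{v\}$. Lemma~\ref{lem:switch} provides two paths~$Q_v$ and~$Q_v^+$ with the same ends, which cover~$Z_v \ssm \{v\}$ and~$Z_v$ respectively.

\medskip
\noindent{\bf First linking.}
The given strands and the paths~$Q_v$ are pairwise disjoint and lie in~$X_2 \cup D$. By~(b), (c) and Proposition~\ref{prop:linking}, they have a tour which meets~$X_1$ and whose other nodes lie in~$X_1$. Cut this tour next to a node of~$X_1$. We obtain a single strand~$B$, contained in~$X_1 \cup X_2 \cup D$, which still contains all given strands and all paths~$Q_v$.

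\medskip
\noindent{\bf Second linking.}
By~(a), the set~$U = V \ssm (B \cup X_3)$ has a negligible complement. By Proposition~\ref{prop:covering}, it can be partitioned into paths whose set of ends is $(\beta_3/2)$-sparse. Together with~$B$, these paths partition~$V \ssm X_3$ into strands whose set of ends is $\beta_3$-sparse. By~(b) and Proposition~\ref{prop:linking}, these strands have a tour. It is a tour of the given strands, it contains every path~$Q_v$, and it misses only nodes of~$X_3$.

\medskip
\noindent{\bf Absorption.}
For each node~$v \in X_3$ missed by this tour, replace~$Q_v$ with~$Q_v^+$. This adds~$v$ and no other node. The paths~$Q_v$ are disjoint from each other and from the given strands, so these replacements do not interfere. The resulting tour passes through all nodes of~$\F$.
\end{proof}

\begin{remark}
The bound~$cn$ in Theorem~\ref{theo:strands} is optimal up to the value of~$c$, since deleting the at most~$3n$ neighbors of a node disconnects~$\F$.
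\end{remark}

\begin{remark}
General position is used through~(G2) and~(G3), and both fail for the collinear configuration of Example~\ref{exm:paths}. The pentagons are also needed for the conclusion. A bipartite graph on at least three vertices cannot have a Hamiltonian path between every two vertices.
\end{remark}

Our argument gives no useful value for~$n_0$, and it works on the whole flip graph at once. This leaves two questions.

\begin{question}
Is~$\F(P)$ Hamiltonian as soon as~$P$ has at least ten points in general position, so that~(G3) guarantees an odd cycle? Can a Hamiltonian path of~$\F(P)$ be generated with delay and memory polynomial in~$n$?
\end{question}


\end{document}
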